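\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Cp}{\mathbb C}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newenvironment{pf}[1][Proof]{\par\noindent\underline{#1:}\ }{\hfill$\square$\par\medskip}

\title{Exposing a strictly pseudoconvex or locally convexifiable boundary point
of finite 1-type by an explicit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textsc{Abstract}:
We give an elementary proof of the theorem of Diederich, Forn\ae ss and Wold on
exposing boundary points of type $2k$. The exposing map is written down in terms of
a polynomial curve, a support function and a logarithm. No gluing of biholomorphic
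maps and no Anders\'en--Lempert theory are needed.
\end{abstract}

\section{Introduction}

This note is about mapping a bounded domain $\Omega\subset\Cp^n$ into the model domain
\[
\mathbb B^n_k=\{z=(z',z_n)\in\Cp^n:|z_n|^2+\|z'\|^{2k}<1\}
\]
so that exactly one prescribed point $p\in b\Omega$ reaches the boundary. We call
$\Omega$ locally convexifiable near $p$ if its intersection with some neighborhood of
$p$ is convex in suitable holomorphic coordinates. Type means 1-type in the sense of
D'Angelo \cite{DA}. A holomorphic embedding of a compact set is an injective
holomorphic map on a neighborhood of that set. Our aim is a short proof of the
following result of Diederich, Forn\ae ss and Wold \cite[Theorem 1.1]{DFW}:

\begin{thm}\label{T:main}
Let $p$ be a boundary point of a bounded domain $\Omega\subset\Cp^n$ whose closure has
a Stein neighborhood basis. Suppose that, near $p$, either $\Omega$ is
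$\C^\infty$-smooth, locally convexifiable and of finite type $2k$, or $k=1$ and
$\Omega$ is $\C^2$-smooth and strictly pseudoconvex. Then there is a holomorphic
embedding $f:\overline\Omega\to\Cp^n$ with
\begin{enumerate}
\item $f(p)=e_n=(0,\dots,0,1)$, and
\item $f(\overline\Omega\setminus\{p\})\subset\mathbb B^n_k$.
\end{enumerate}
\end{thm}

\begin{defn}
A local support function of order $2k$ for a compact set $K\subset\Cp^n$ at $p\in K$
is a function $S$, holomorphic near $p$, such that $S(p)=0$, $dS_p\neq0$ and, for some
$c>0$,
\begin{equation}\label{support}
\re S(z)\leq-c\|z-p\|^{2k}\quad\text{for all $z\in K$ near $p$.}
\end{equation}
\end{defn}

Theorem \ref{T:main} is a basic tool in the study of squeezing functions \cite{DGZ} and
invariant metrics \cite{BFW}. The geometric idea behind it, which we keep, is to pull a
thin spike out of the domain along an arc. It was introduced by Forstneri\v c and Wold
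\cite{FW} for bordered Riemann surfaces. We know of two earlier ways to carry it out in
$\Cp^n$:
\begin{enumerate}
\item In \cite{DFW}, automorphisms of $\Cp^n$ make the domain convex at $p$ and clear
the normal ray. A local spike is then obtained from Mergelyan's theorem and the boundary
convergence of Riemann maps. It is glued to the identity by Forstneri\v c's splitting
lemma for biholomorphic maps \cite{Fo}.
\item Deng, Forn\ae ss and Wold \cite{DeFW} treat strictly pseudoconvex points of Stein
compacts, even in complex spaces, and follow a prescribed arc. They too use Riemann maps
and the splitting lemma. For the preliminary problem of making $p$ strictly convex
without moving it, they give a global formula involving powers of a peak function
\cite[Section 2]{DeFW}. This is the closest precedent for our construction.
\end{enumerate}
The versions for worm domains \cite{BFW} and for families of domains \cite{Le} also rest
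on splitting lemmas.

We produce the spike with the function $t_\eps=-\eps\log(e^{-1/\eps}-h)$, where $h$ is a
support function defined on all of $\overline\Omega$. Since $t_\eps$ is global, there are
no maps to glue. Injectivity comes from the fact that the derivative of $t_\eps$ with
respect to $h$ has positive real part, as in the univalence criterion of Noshiro
\cite{No} and Warschawski \cite{Wa}. In this way we will prove:

\begin{thm}\label{T:compact}
Let $K\subset\Cp^n$, $n\geq2$, be a connected compact set with a Stein neighborhood
basis and with a local support function of order $2k$ at $p\in K$. Then there is a
holomorphic embedding $f:K\to\Cp^n$ with $f(p)=e_n$ and
$f(K\setminus\{p\})\subset\mathbb B^n_k$.
\end{thm}

Apart from calculus and the Weierstrass approximation theorem, we use two textbook facts.
\begin{enumerate}[(A)]
\item (First Cousin problem, \cite[Theorem 5.5.1]{Ho}.) If $U_1,U_2\subset\Cp^n$ are
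open and $U_1\cup U_2$ is Stein, then every holomorphic function on $U_1\cap U_2$ has
the form $u_2-u_1$ with $u_j\in\mathcal O(U_j)$.
\item (Hartogs, \cite[Theorem 2.3.2]{Ho}.) If $A$ is a compact subset of a domain
$W\subset\Cp^n$, $n\geq2$, and $W\setminus A$ is connected, then every holomorphic
function on $W\setminus A$ extends holomorphically to $W$.
\end{enumerate}

Section 2 constructs a local support function under the hypotheses of Theorem
\ref{T:main}. Section 3 proves Theorem \ref{T:compact} and deduces Theorem \ref{T:main}.
Section 4 comments on the scope of the argument. The letters $c,C$ stand for positive
constants which may change from one occurrence to the next.

\section{Local support functions for convexifiable domains}

Support functions for convex domains of finite type are due to Diederich and Forn\ae ss
\cite{DF}, who construct a smooth family of them. We need only one, and for this we give
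a short direct argument. The subspace of flat directions used below is familiar from
the work of Schulz \cite{Sch}, and the comparison of a convex function with its Taylor
coefficients from that of Bruna, Nagel and Wainger \cite{BNW}.

\begin{lem}\label{L:convex}
Let $r\geq0$ be a smooth convex function near $0\in\Cp^n$ with $r(0)=0$, and let $m=2k$.
Assume that there is no complex line through $0$ on which $r(w)=O(\|w\|^{m+1})$. Then
there is a holomorphic homogeneous polynomial $P$ of degree $m$ such that
$r+\re P\geq c\|w\|^m$ near $0$.
\end{lem}

\begin{pf}
Let $T$ be the Taylor polynomial of $r$ of order $m$ at $0$. Let $E$ be the set of
vectors $v$ such that $T$ vanishes on $\mathbb Rv$; equivalently,
$r(xv)=O(|x|^{m+1})$ for real $x\to0$. Since $0\leq2r(xu+xv)\leq r(2xu)+r(2xv)$, the set
$E$ is a real subspace. On $E$ we have $r(w)=O(\|w\|^{m+1})$, so $E\cap iE=\{0\}$.

For a unit vector $u$ in the real orthogonal complement $E^\perp$, the polynomial
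$T(xu)=\sum_{j\leq m}a_j(u)x^j$ is not zero. By compactness, $\sum|a_j(u)|\geq c$. Now
$r$ is nondecreasing along rays from $0$, and all norms on the polynomials of degree at
most $m$ are equivalent. Hence, for small $x>0$ and uniformly in $u$,
\[
r(xu)\geq\max_{0\leq\theta\leq1}|T(\theta xu)|-Cx^{m+1}
\geq c\sum_{j\leq m}|a_j(u)|x^j-Cx^{m+1}\geq cx^m .
\]
Write $w=v+y$ with $v\in E$ and $y\in E^\perp$. As $y/2$ is the midpoint of $w$ and
$-v$, there is $c_0>0$ such that, near $0$,
\begin{equation}\label{lower}
r(w)\geq2r(y/2)-r(-v)\geq c_0\|y\|^m-C\|w\|^{m+1}.
\end{equation}
Since $E\cap iE=\{0\}$, a real basis of $E$ extends to a complex basis of $\Cp^n$. The
corresponding coordinates $\ell_1,\dots,\ell_n$ are real on $E$, so $Q=\sum\ell_j^m$ is
positive on $E\setminus\{0\}$. Thus $\|y\|$ has a positive lower bound on the part of the
unit sphere where $\re Q\leq0$. For small $\eta>0$ the homogeneous function
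$c_0\|y\|^m+\eta\re Q(w)$ is therefore positive on the whole sphere. By \eqref{lower} we
may take $P=\eta Q$.
\end{pf}

\begin{lem}\label{L:local}
Under the hypotheses of Theorem \ref{T:main}, $\overline\Omega$ has a local support
function of order $2k$ at $p$.
\end{lem}

\begin{pf}
In the $\C^2$ case, a strictly plurisubharmonic local defining function has the Taylor
expansion $\re S(z)+\mathcal L(z-p)+o(\|z-p\|^2)$, with $S$ the Levi polynomial and
$\mathcal L$ positive definite. This gives \eqref{support}.

In the other case, choose holomorphic coordinates $w$ centered at $p$ in which
$\overline\Omega$ is locally given by $\re w_n+\varphi(w',\im w_n)\leq0$, where
$\varphi\geq0$ is smooth and convex and $\varphi(0)=0$. Put $r=\varphi+(\re w_n)^2$. A
complex line through $0$ on which $r=O(\|w\|^{2k+1})$ would lie in $\{w_n=0\}$ and would
have order of contact greater than $2k$ with $b\Omega$. So there is no such line, and
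Lemma \ref{L:convex} provides $P$. On $\overline\Omega$ near $p$ we have
$-1\leq\re w_n\leq-\varphi\leq0$, hence $2\re w_n\leq-r$. Thus $S=2w_n-P$ satisfies
$\re S\leq-r-\re P\leq-c\|w\|^{2k}$ there.
\end{pf}

\section{The proof of Theorems \ref{T:main} and \ref{T:compact}}

Let $K$, $p$ and the support function $S$ be as in Theorem \ref{T:compact}. After a
complex affine change of coordinates, $p=0$ and $S(z)=z_n+O(\|z\|^2)$. We write $B_\rho$
for the open ball of radius $\rho$ about $0$, and a dot for the derivative of a curve.

The first two lemmas provide the function and the curve that enter the formula. The
first is the classical passage from local to global peak functions (see the survey
\cite{Noe}).

\begin{lem}\label{L:h}
There is a function $h$, holomorphic near $K$, such that $h(z)=z_n+O(\|z\|^2)$ and
\begin{equation}\label{h}
\re h\leq-|h|^2-c\|z\|^{2k}\quad\text{on }K.
\end{equation}
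\end{lem}

\begin{pf}
Take $\rho>0$ such that $S$ is holomorphic near $\overline B_{3\rho}$ and
\eqref{support} holds on $K\cap\overline B_{3\rho}$. Let $U$ be a Stein neighborhood of
$K$ which misses the compact set $\{S=0,\ \rho\leq\|z\|\leq3\rho\}$. Put
$U_1=U\cap B_{3\rho}$ and $U_2=U\setminus\overline B_\rho$. By (A), $1/S=u_2-u_1$ on
$U_1\cap U_2$ with $u_j\in\mathcal O(U_j)$. Subtracting the same constant from both, we
arrange that $\re u_1\leq-2$ on $K_1=K\cap\overline B_{2\rho}$ and $\re u_2\leq-2$ on
$K_2=K\setminus B_{2\rho}$. The formulas
\[
h=\frac{S}{1+u_1S}\ \text{ on }U_1,\qquad h=\frac1{u_2}\ \text{ on }U_2
\]
define one meromorphic function on $U$. The first denominator has no zeros on $K_1$,
since $\re(1/S+u_1)<0$ on $K_1\setminus\{0\}$, and the second has none on $K_2$. So $h$
is holomorphic near $K$, and $h=z_n+O(\|z\|^2)$. From $\re h=|h|^2\re(1/h)$ we get
\[
\re h\leq\frac{\re S}{|1+u_1S|^2}-2|h|^2\ \text{ on }K_1,\qquad
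\re h\leq-2|h|^2\ \text{ on }K_2 .
\]
This implies \eqref{h}, because $h$ has no zeros on the compact set $K_2$.
\end{pf}

\begin{lem}\label{L:arc}
There is a polynomial map $\gamma=(\gamma_1,\dots,\gamma_n):\Cp\to\Cp^n$ such that
\begin{enumerate}[\upshape(a)]
\item $\gamma(0)=0$ and $\dot\gamma(0)=\dot\gamma(1)=e_n$,
\item $\gamma$ embeds $[0,1]$, and $\gamma((0,1])\cap K=\emptyset$,
\item $\re z_n<\re\gamma_n(1)$ for all $z\in K\cup\gamma([0,1))$, and
\item $\dot\gamma_n$ has no zeros on $[0,1]$.
\end{enumerate}
\end{lem}

\begin{pf}
First, $\Cp^n\setminus K$ is connected. Otherwise it has a bounded component $D$, and $K$
has a connected Stein neighborhood $U$ which omits a point of $D$. Then $D\setminus U$ is
a nonempty compact subset of the domain $U\cup D$. By (B), all holomorphic functions on
$U$ extend to $U\cup D$, which is impossible for a Stein domain.

For small $x>0$ we have $\re h(xe_n)>0$, so a short segment from $0$ in the direction
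$e_n$ meets $K$ only at $0$. Fix $R$ such that $\re z_n<R$ on $K$ and on this segment.
Continue the segment by a polygonal path in $\Cp^n\setminus K$ until it first meets
$\{\re z_n=R\}$, and then by one more segment in the direction $e_n$. Removing loops,
rounding corners and parametrizing suitably, we get a smooth embedded arc
$\gamma:[0,1]\to\Cp^n$ satisfying (a)--(c).

Properties (b) and (c) survive $\C^1$-small perturbations that keep $\gamma(0)=0$.
Indeed, $\re h\circ\gamma$ remains strictly increasing on a fixed interval $[0,t_0]$, and
$\re\gamma_n$ on $[1-t_0,1]$, and the remaining requirements are open by compactness.
Approximate $\dot\gamma$ uniformly by a polynomial map $q$ with $q(0)=q(1)=e_n$. Choose a
small $\alpha\in\Cp$ outside the curve $\{-q_n(t)/(t(1-t)):0<t<1\}$, which has zero area.
The primitive of $q(t)+\alpha t(1-t)e_n$ that vanishes at $0$ satisfies (a)--(d).
\end{pf}

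We can now write down the map. For $\eps>0$, $t\in\Cp$ and $z$ near $K$, put
\begin{align}
t_\eps(z)&=-\eps\log\big(e^{-1/\eps}-h(z)\big),\label{t}\\
F(z,t)&=\gamma(t)+(z',0)+\big[h(z)+(1-t)^2(z_n-h(z))\big]\dot\gamma(t),\label{F}\\
f_\eps(z)&=F(z,t_\eps(z)).\label{f}
\end{align}
We use the principal branch of the logarithm, so $t_\eps$ and $f_\eps$ are holomorphic on
the neighborhood $\{\re h<e^{-1/\eps}\}$ of $K$. The square bracket equals $z_n$ for
$t=0$, and it is $z_n+O(\|z\|^2)$ for every $t$. Therefore
\begin{equation}\label{dF}
F(z,0)=z,\qquad F(0,t)=\gamma(t),\qquad
dF_{(0,t)}(v,\tau)=(v',0)+(v_n+\tau)\dot\gamma(t).
\end{equation}
Since $t_\eps(0)=1$, we have $f_\eps(0)=\gamma(1)$. By (b), $F$ is injective on the
compact set
\[
L=(K\times\{0\})\cup(\{0\}\times[0,1])\subset\Cp^{n+1}.
\]
Let $\Gamma_\eps\subset\Cp^{n+1}$ denote the graph of $t_\eps$ over $K$.

\begin{lem}\label{L:log}
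The functions $t_\eps$ have the following properties.
\begin{enumerate}[\upshape(i)]
\item As $\eps\to0$, $t_\eps\to0$ locally uniformly on the open set
$\{\re h<0\}\supset K\setminus\{0\}$. Every neighborhood of $L$ contains $\Gamma_\eps$
for all small $\eps$.
\item For $z,w\in K$ and $v\in\Cp^n$,
\[
\re\Big[\big(t_\eps(z)-t_\eps(w)\big)\overline{\big(h(z)-h(w)\big)}\Big]\geq0,\qquad
\re\Big[(dt_\eps)_z(v)\,\overline{dh_z(v)}\Big]\geq0 .
\]
\item On $K$, the function $s=1-t_\eps$ satisfies $|s|^2\leq(|s|+2\eps)\re s$.
\end{enumerate}
\end{lem}

\begin{pf}
(i) The first assertion is clear from \eqref{t}. For small $\eps$ we also have
$|\im t_\eps|\leq\eps\pi/2$ and $-C\eps\leq\re t_\eps\leq1$ on $K$. So the part of
$\Gamma_\eps$ over a small fixed neighborhood of $0$ is close to $\{0\}\times[0,1]$, and
the rest is close to $K\times\{0\}$.

(ii) On the half-plane $\re\zeta\leq0$, the function $-\eps\log(e^{-1/\eps}-\zeta)$ has
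derivative $\eps/(e^{-1/\eps}-\zeta)$, whose real part is positive. Its difference
quotients are averages of the derivative over segments, so they also have positive real
part.

(iii) Write $s=\eps(x+iy)$, where $x+iy=\log(1-e^{1/\eps}h)$. Then $|y|<\pi/2$ and
$e^x\cos y\geq1$, so $x\geq-\log\cos y\geq y^2/2$. Thus $\re s\geq0$ and
$(\im s)^2\leq2\eps\re s$. Now add the inequality $(\re s)^2\leq|s|\re s$.
\end{pf}

\begin{lem}\label{L:embed}
For all small $\eps$, the map $f_\eps$ is a holomorphic embedding of $K$.
\end{lem}

\begin{pf}
As $K$ is compact, it suffices to show that $f_\eps$ is injective on $K$ and has
injective differential at each point of $K$. Suppose that this fails for a sequence
$\eps_j\to0$. Then there are points $X_j=(z^j,t_{\eps_j}(z^j))$ and
$Y_j=(w^j,t_{\eps_j}(w^j))$ of $\Gamma_{\eps_j}$, and unit vectors
$\xi_j=(v^j,\tau^j)\in\Cp^n\times\Cp$, such that either
\begin{itemize}
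\item $X_j\neq Y_j$, $F(X_j)=F(Y_j)$ and $\xi_j=(X_j-Y_j)/\|X_j-Y_j\|$, or
\item $X_j=Y_j$, $dF_{X_j}(\xi_j)=0$ and $\tau^j=(dt_{\eps_j})_{z^j}(v^j)$.
\end{itemize}
By (i) we may pass to a subsequence along which $X_j$ and $Y_j$ converge to points of $L$
and $\xi_j$ converges to a unit vector $(v,\tau)$. Since $F$ is injective on $L$, the two
limit points coincide; call this point $(a,t)$. Since $F$ is $\C^1$ on a neighborhood of
it, both alternatives give
\begin{equation}\label{kernel}
dF_{(a,t)}(v,\tau)=0 .
\end{equation}

Suppose $a\neq0$, so that $t=0$. By (i) and the Cauchy estimates, $dt_{\eps_j}\to0$
uniformly on a ball about $a$, and hence $\tau=0$. As $F(z,0)=z$, equation \eqref{kernel}
gives $v=0$, a contradiction.

Suppose $a=0$. Then \eqref{kernel}, \eqref{dF} and (d) give $\tau=-v_n$ and $v'=0$. Put
$b_j=(h(z^j)-h(w^j))/\|X_j-Y_j\|$ in the first alternative and $b_j=dh_{z^j}(v^j)$ in the
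second. Then $b_j\to dh_0(v)=v_n$, and $\re(\tau^j\overline{b_j})\geq0$ by (ii). In the
limit,
\[
0\leq\re(\tau\overline{v_n})=-|v_n|^2 .
\]
So $(v,\tau)=0$, again a contradiction.
\end{pf}

\begin{lem}\label{L:tip}
For every small $\eps$ there is $\lambda\in(0,1]$ such that $g=f_\eps-\gamma(1)$ satisfies
\begin{equation}\label{tip}
\re g_n\leq-\lambda\big(|g_n|^2+\|g\|^{2k}\big)\quad\text{on }K .
\end{equation}
\end{lem}

\begin{pf}
Let $s=1-t_\eps$, and consider first the points of $K$ where $|s|\leq1$. By (a) we have
$\gamma_n(1-s)=\gamma_n(1)-s+O(|s|^2)$ and $\dot\gamma_n(1-s)=1+O(|s|)$. The bracket in
\eqref{F} is $h+O(|s|^2)$. Hence, with constants independent of $\eps$,
\begin{equation}\label{taylor}
g_n=h-s+O\big(|s|^2+|s||h|\big),\qquad\|g\|=O\big(\|z\|+|s|\big).
\end{equation}
The error term in $g_n$ is at most $\frac12|h|^2+M|s|^2$ in modulus, for some $M>0$
independent of $\eps$. Put $\sigma=1/(3M+3)$ and let $\eps\leq\sigma$. Where
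$|s|\leq\sigma$, property (iii) gives $\re s\geq(M+1)|s|^2$. There, by \eqref{h} and
\eqref{taylor},
\[
-\re g_n\geq\tfrac12|h|^2+c\|z\|^{2k}+|s|^2\geq c\big(|g_n|^2+\|g\|^{2k}\big).
\]

By (c) and \eqref{dF}, the open set $\{|1-t|<\sigma\}\cup\{\re F_n<\re\gamma_n(1)\}$
contains $L$. By (i) it contains $\Gamma_\eps$ for small $\eps$. For such $\eps$ we have
$\re g_n<0$ on the compact set $\{z\in K:|s(z)|\geq\sigma\}$. So \eqref{tip} holds on this
set too, once $\lambda$ is small enough.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T:compact}]
Fix $\eps$ for which Lemmas \ref{L:embed} and \ref{L:tip} both apply, and set
$f=e_n+\lambda g$. This is a holomorphic embedding of $K$ with $f(0)=e_n$. By \eqref{tip}
and $\lambda^{2k}\leq\lambda^2$,
\[
|f_n|^2+\|f'\|^{2k}\leq1+2\lambda\re g_n+\lambda^2\big(|g_n|^2+\|g\|^{2k}\big)
\leq1-\lambda^2\big(|g_n|^2+\|g\|^{2k}\big)
\]
on $K$, where $f'=(f_1,\dots,f_{n-1})$. The right side is less than $1$ on
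$K\setminus\{0\}$, because $g$ is injective and $g(0)=0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T:main}]
For $n\geq2$, combine Lemma \ref{L:local} with Theorem \ref{T:compact} for
$K=\overline\Omega$. For $n=1$, the model domain is the unit disc. Since $b\Omega$ is
$\C^2$ near $p$, there is a closed disc, with center $a\notin\overline\Omega$, that meets
$\overline\Omega$ exactly in its boundary point $p$. Take $f(z)=(p-a)/(z-a)$.
\end{pf}

\section{Remarks on the proof}

The local hypothesis in Theorem \ref{T:compact} is also necessary. If $f$ is as in the
conclusion, then $S=f_n-1$ has $dS_p\neq0$ and satisfies
$2\re S\leq-|S|^2-\|f'\|^{2k}\leq-c\|z-p\|^{2k}$ on $K$ near $p$.

The maps $f_\eps$ give the same kind of control as the glued maps of \cite{DFW,DeFW}. By
Lemma \ref{L:log}(i) and \eqref{dF}, they tend to the identity locally uniformly on
$K\setminus\{0\}$, and $f_\eps(K)$ eventually lies in any given neighborhood of
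$K\cup\gamma([0,1])$.

Under stronger hypotheses, \cite[Theorems 1.3 and 1.4]{DFW} also provide exposing maps
which are automorphisms of $\Cp^n$, and smooth families of such maps. We have not
reproved these two further results.

\end{document}
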